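\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Local Equivalence for Random Reed--Solomon Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random Reed--Solomon codes and random linear codes have the same threshold
rate for every \emph{local coordinate-wise linear} (LCL) property. This
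equivalence is due to Levi, Mosheiff, and Shagrithaya~\cite{LMS}, and
Goyal, Guruswami, Sun, and Wootters~\cite{GGSW} recently proved it with
sharper probability bounds. Their proof analyzes a branching random process
below the threshold and chains of critical quotients above it.

We give a short, self-contained proof of their theorem that uses neither.
A symmetry argument handles evaluation points that are indeterminates, and a
count of monomials transfers the conclusion to random points of a finite
field. The same two lemmas, applied to the dual constraints, give the
above-threshold direction. In that direction the exponent in the failure
probability improves by a factor of the locality $r$, and a prefactor
$q^{2r^2}$ disappears.
\end{abstract}

\section{Introduction}

Many guarantees for a code, including list decoding, list recovery, and
curve decoding, can fail only because of a few codewords that obey linear
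relations in each coordinate. The LCL framework of \cite{LMS} records these
relations as a \emph{profile}. It assigns to each family $\cF$ of profiles a
rate $R_\cF$ at which random linear codes (RLC) start to contain $\cF$.
Random Reed--Solomon codes (RRS) have the same threshold, so results for one
ensemble transfer to the other. The field size needed for the transfer
depends on the failure probability for a single profile, and the main theorem
of \cite{GGSW} is a strong bound on this probability.

\paragraph{Our Contributions.}
We prove that theorem from two elementary lemmas, with slightly better bounds
below the threshold and substantially better bounds above it. No outside
result is needed beyond linear algebra and basic facts about polynomials. In
a separate final section we also shorten the proof of the companion theorem
of \cite{GGSW} on subspace design codes.

\subsection{Main Results}

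Throughout, $\F$ is the field with $q$ elements and $1\le k\le n<q$. For a
tuple $\alpha\in\F^n$ with distinct entries, $\mathsf{RS}(\alpha,k)$ consists
of the vectors $(f(\alpha_1),\dots,f(\alpha_n))$ with $f\in\F[X]$ and
$\deg f<k$. In all probability statements, $\alpha$ is uniform among such
tuples.

\begin{definition}[Profiles and Thresholds {\cite{LMS,GGSW0}}]
An \emph{$r$-local pair} $(\V,U)$ consists of subspaces
$\V=(V_1,\dots,V_n)$ and $U$ of $\F^r$. A linear code $C\subset\F^n$
\emph{contains} the pair if some $n\times r$ matrix has its columns in $C$,
its $i$th row in $V_i$ for each $i$, and row span equal to $U$. For a
subspace $W$, write
\[
 c_i(W):=\dim W-\dim(W\cap V_i)=\dim(W+V_i)-\dim V_i,
 \qquad c(W):=\sum_{i=1}^n c_i(W).
\]
The \emph{threshold} of the pair is
\begin{equation}\label{eq:threshold}
 R_\V(U):=\max_{W\subsetneq U}\frac{c(U)-c(W)}{n(\dim U-\dim W)}\ge0,
\end{equation}
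with $R_\V(\{0\}):=0$. A code contains a family $\cF$ of $r$-local pairs if
it contains one of its members, and
$R_\cF:=\min_{(\V,U)\in\cF}R_\V(U)$.
\end{definition}

\begin{theorem}[Local Equivalence for RRS]\label{thm:main}
Let $\cF$ be a family of $r$-local pairs, let $\eta\in(0,1]$, and let
$C=\mathsf{RS}(\alpha,k)$ have rate $R=k/n$. Put
\[
 \eps:=\left(\frac{2erk}{\eta(q-n)}\right)^{\eta n/2}.
\]
\begin{enumerate}
\item If $R\le R_\cF-\eta$ and $\eta n\ge2r$, then
$\PP(C\text{ contains }\cF)\le|\cF|\,\eps$.
\item If $R>R_\cF+\eta$ and $\eta n\ge4r$, then
$\PP(C\text{ contains }\cF)\ge1-\eps$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison to \cite{GGSW}]
Theorem~\ref{thm:main} implies \cite[Theorem 1.2]{GGSW} in full. That theorem
also assumes $q>r(k-1)$, and its first part has the bound $|\cF|\,r\eps$. Its
second part assumes $\eta n\ge2r(r+1)$, which is at least $4r$, and bounds the
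failure probability by
\[
 q^{2r^2}r\left(\frac{2erk}{\eta'(q-n)}\right)^{\eta'n/2},
 \qquad\text{where }\eta':=\frac\eta r-\frac2n\in(0,\eta].
\]
If the base is at least $1$, this bound is trivial. Otherwise it is at least
$\eps$, because $\eta'\le\eta$.
\end{remark}

We do not revisit the curve decoding application in \cite{GGSW}. The
fixed-profile estimate for RRS on which it rests is recovered in
Remark~\ref{rem:fixed}.

\subsection{Our Techniques}

A witness in a Reed--Solomon code is a vector $P$ of low-degree polynomials
with $P(\alpha_i)\in V_i$. The existence of such vectors is a question about
the rank of a matrix with polynomial entries in the evaluation points.

\paragraph{Generic Points.}
Take the evaluation points to be indeterminates $x_i$, and let $\U_m$ be the
span, over rational functions of $X$, of the solutions of degree less than
$m$. These spaces increase with $m$, so we soon have $\U_m=\U_{m+1}$. If we
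move one point $x_i$, then multiplying by $X-x_i$ turns each new solution into
an old one, at the price of one degree. Hence $\U_m$ does not depend on any
$x_i$. By translation invariance it does not depend on $X$ either. It is
therefore a constant subspace $W$, and counting the zeros of one determinant
bounds $c(W)$.

\paragraph{Random Points.}
A rate gap of $\eta$ lets us discard any $\eta n/2$ coordinates before using
the generic statement. So for every small set of variables, some nonzero
minor avoids those variables and vanishes on all bad tuples $\alpha$. The
leading monomials of these minors directly limit the number of bad tuples.
This replaces the process that exposes the points one at a time, along with
its potential function, branching, and degree bookkeeping.

\paragraph{From Non-containment to Containment.}
Above the threshold, the generic statement for the spaces $V_i^\perp$ says
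that the constraints are linearly independent. We can then solve them with the
top coefficients of $P$ prescribed, which forces the row span to be $U$.

\subsection{Related Work}

\paragraph{Local Equivalence Theorems.}
The framework and the exposure process come from \cite{LMS}, and row-span
constraints come from \cite{GGSW0}. The quotient step at the end of
Section~\ref{sec:low} is taken from these papers. The above-threshold argument
of \cite{LMS} had a gap, which was repaired in \cite{GGSW} and independently
by Yuan and Zhu~\cite{YZa}, who also treat algebraic geometry codes. Both
repairs apply non-containment to subcodes along chains of subspaces.

\paragraph{List Decoding of Reed--Solomon Codes.}
The plan of proving a generic rank statement, and then exploiting its
robustness to deleted coordinates, is due to Guo and Zhang~\cite{GZ} and
Alrabiah, Guruswami, and Li~\cite{AGL}. They build on Brakensiek, Gopi, and
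Makam~\cite{BGM}, who use the GM-MDS theorem and also make use of code
duality. We follow this plan with different proofs of both steps. Yuan and
Zhu~\cite{YZb} use a gap in the degrees of a reduced basis of the same module
of solutions, together with differential equations, to list decode on
structured evaluation sets.

\paragraph{Sources of the Two Lemmas.}
Lemma~\ref{lem:generic} is modeled on the proof of the Grauert--M\"ulich
theorem (see \cite{OSS}), where a gap in a generic splitting type produces a
subsheaf independent of the parameters. Its last step is the familiar count
of zeros of a determinant, as in \cite{GK}. Lemma~\ref{lem:count} is an
application of the footprint bound~\cite{GH}, in the style of algebraic proofs
of Sauer--Shelah type lemmas \cite{ARS,HR,HMMS}. The polynomials $g_i$ in its
proof are the classical Cauchy modules of $X^q-X$. We have not found either
lemma in earlier work on random Reed--Solomon codes.

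\section{Preliminaries}

\subsection{Local Pairs}

Every code contains a pair with $U=\{0\}$, and such a pair has threshold $0$.
Our theorems are trivial for these pairs, so we assume $U\ne\{0\}$.
Replacing $V_i$ by $V_i\cap U$ affects neither containment nor the numbers
$c_i(W)$ for $W\subset U$. Applying a linear map to the rows of a matrix
replaces its columns by linear combinations of columns, and these stay in the
code. We may therefore assume that
\[
 U=\F^d\quad\text{for some }1\le d\le r,\qquad V_i\subset\F^d.
\]
Orthogonal complements are taken in $\F^d$ for the standard bilinear form.
When a vector has entries in an extension of $\F$, membership in $V_i$ means
membership in the span of $V_i$ over that extension.

\subsection{The Constraint Matrix}

Fix matrices $A_i$ over $\F$ with independent rows and $\ker A_i=V_i$. The row
space of $A_i$ is $V_i^\perp$. Let $x=(x_1,\dots,x_n)$ be indeterminates. For
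$I\subset[n]$ and $m\ge1$, let $G_{I,m}(x)$ be the matrix with block rows
\[
 \bigl(A_i\ \ \ x_iA_i\ \ \ \cdots\ \ \ x_i^{m-1}A_i\bigr),\qquad i\in I.
\]
It represents the map $P\mapsto(A_iP(x_i))_{i\in I}$ on $d$-tuples $P$ of
polynomials in $X$ of degree less than $m$. Each variable occurs in at most $d$
rows. Hence \emph{every minor of $G_{I,m}(x)$ involves only the $x_i$ with
$i\in I$, and has degree at most $d(m-1)$ in each of them.} The empty minor
is $1$.

Our probability bounds will have the form
\[
 p_t:=\binom nt\left(\frac{d(k-1)}{q-n+1}\right)^t.
\]
Since $\binom nt\le(en/t)^t$, every integer $t\ge\eta n/2$ satisfies
$p_t\le\bigl(2ed(k-1)/(\eta(q-n))\bigr)^t$. In particular,
\begin{equation}\label{eq:pt}
 \min\{1,p_t\}\le\eps\qquad\text{for all integers }t\ge\eta n/2.
\end{equation}

\section{Local Profile Non-containment for Random Reed--Solomon Codes}
\label{sec:low}

The first part of Theorem~\ref{thm:main} reduces to the following estimate.

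\begin{proposition}[Fixed-Profile Non-containment]\label{prop:low}
Suppose that $c(W)\ge(k+\eta n)\dim W$ for every subspace $W\subset\F^d$, and
let $1\le t\le\eta n-d+2$ be an integer. With probability at least $1-p_t$,
no nonzero $P\in\F[X]^d$ of degree less than $k$ satisfies
$P(\alpha_i)\in V_i$ for all $i$.
\end{proposition}

We first prove the two lemmas, which Section~\ref{sec:high} will use again.

\subsection{Generic Evaluation Points}

\begin{lemma}\label{lem:generic}
Let $I\subset[n]$, let $(V_i)_{i\in I}$ be any subspaces of $\F^d$, and let
$\ell\ge1$. Suppose that a nonzero $P\in\F(x)[X]^d$ of degree less than
$\ell$ satisfies $P(x_i)\in V_i$ for all $i\in I$. Then some nonzero subspace
$W\subset\F^d$ satisfies
\[
 \sum_{i\in I}c_i(W)\le(\ell+d-2)\dim W.
\]
\end{lemma}

\begin{proof}
Adjoin one more indeterminate $T$, and put $L:=\F(x,T)$. Define
\[
 S_m:=\{P\in L[X]^d:\deg P<m,\ P(x_i)\in V_i\text{ for all }i\in I\},
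 \qquad \U_m:=\operatorname{span}_{L(X)}S_m.
\]
The $d$ inclusions in
$\{0\}\ne\U_\ell\subset\dots\subset\U_{\ell+d}\subset L(X)^d$ cannot all be
strict. Fix $m$ with $\ell\le m\le\ell+d-1$ and $\U_m=\U_{m+1}$.

Let $B$ be the basis of $\U_m$ in reduced row echelon form. The equations
defining $S_m$ do not involve $T$, so the entries of $B$ lie in $\F(x,X)$. We
show that they lie in $\F$. Let automorphisms of $L(X)$ act on vectors
entrywise. If an automorphism maps $\U_m$ into itself, then it maps $\U_m$
onto itself by dimension, and so it fixes $B$ by uniqueness of the reduced
echelon form.

\emph{Moving one point.} For $i\in[n]$, let $\sigma_i$ send $x_i$ to $x_i+T$
and fix the other indeterminates. Let $P\in S_m$. For $j\in I\setminus\{i\}$
we have $(\sigma_iP)(x_j)=\sigma_i(P(x_j))\in V_j$, because $V_j$ is defined
over $\F$. Therefore
\[
 (X-x_i)\,\sigma_iP\in S_{m+1},\qquad\text{so}\qquad
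 \sigma_iP\in\U_{m+1}=\U_m.
\]
Thus $B$ is unchanged when $x_i$ is replaced by $x_i+T$. These two elements
are algebraically independent over the remaining variables, so $B$ does not
involve $x_i$. As this holds for every $i$, the entries of $B$ lie in $\F(X)$.

\emph{Moving all points.} Let $\tau$ add $T$ to $X$ and to every $x_i$, and
fix $T$. It preserves degrees in $X$, and $(\tau P)(x_i)=\tau(P(x_i))$. So
$\tau$ maps $S_m$ into itself. Hence $B(X+T)=B(X)$, and the entries of $B$ lie
in $\F$.

\emph{Counting zeros.} Let $W\subset\F^d$ be the $\F$-span of $B$, and let
$w:=\dim W\ge1$. Choose $P_1,\dots,P_w\in S_m$ that are independent over
$L(X)$. Let $M(X)$ be the $w\times w$ matrix whose rows are their coordinates
in the basis $B$. These coordinates are the entries of the $P_j$ in the pivot
positions, so $\det M$ is a nonzero polynomial of degree at most $w(m-1)$. For
$i\in I$, all the vectors $P_j(x_i)$ lie in $W\cap V_i$, so $M(x_i)$ has rank at
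most $w-c_i(W)$. After invertible row operations over $L$, there are $c_i(W)$
rows of $M$ that vanish at $X=x_i$. Hence $(X-x_i)^{c_i(W)}$ divides $\det M$,
and
\[
 \sum_{i\in I}c_i(W)\le w(m-1)\le w(\ell+d-2).\qedhere
\]
\end{proof}

\subsection{Counting Bad Evaluation Points}

\begin{lemma}\label{lem:count}
Let $Z\subset\F^n$ be a set of tuples with distinct entries, and let $t\ge1$
and $D\ge0$ be integers. Suppose that for every $J\subset[n]$ with $|J|<t$,
some nonzero $f_J\in\F[x_i:i\notin J]$, of degree at most $D$ in each
variable, vanishes on $Z$. Then
\[
 \PP(\alpha\in Z)\le\binom nt\left(\frac D{q-n+1}\right)^t.
\]
\end{lemma}

\begin{proof}
Order monomials lexicographically, with $x_n\succ\dots\succ x_1$. Call a
monomial \emph{standard} if it is not divisible by the leading monomial of any
nonzero polynomial vanishing on $Z$. A nonstandard monomial agrees on $Z$ with
a linear combination of smaller monomials. Every function on $Z$ is a
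polynomial, so by induction the standard monomials span $\F^Z$. There are
therefore at least $|Z|$ of them. We claim that each standard monomial
$x_1^{a_1}\cdots x_n^{a_n}$ has two properties.

\emph{(i) We have $a_i\le q-i$ for every $i$.} Let $g_i(x_1,\dots,x_{i-1},X)$
be the quotient when $X^q-X$ is divided, with remainder, by
$\prod_{j<i}(X-x_j)$. It is monic in $X$ of degree $q-i+1$. For $\alpha\in Z$,
\[
 g_i(\alpha_1,\dots,\alpha_{i-1},X)
 =\prod_{\beta\in\F\setminus\{\alpha_1,\dots,\alpha_{i-1}\}}(X-\beta),
\]
which vanishes at $X=\alpha_i$. So $g_i(x_1,\dots,x_i)$ vanishes on $Z$, and
its leading monomial is $x_i^{q-i+1}$.

\emph{(ii) At least $t$ of the $a_i$ are less than $D$.} Otherwise
$J:=\{i:a_i<D\}$ has size less than $t$, and the leading monomial of $f_J$
divides $x_1^{a_1}\cdots x_n^{a_n}$.

The box of exponents allowed by (i) has $q(q-1)\cdots(q-n+1)$ points, which is
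exactly the number of tuples with distinct entries. Thus $\PP(\alpha\in Z)$ is
at most the probability that a uniform point of the box satisfies (ii). The
coordinates of that point are independent, and each is less than $D$ with
probability at most $D/(q-n+1)$. A union bound over sets of $t$ coordinates
finishes the proof.
\end{proof}

\subsection{Below the Threshold}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Let $Z$ be the set of tuples $\alpha$ for which a nonzero $P$ exists. Fix
$J\subset[n]$ with $|J|<t$, and put $I:=[n]\setminus J$. Since
$c_i(W)\le\dim W$, every nonzero $W$ satisfies
\[
 \sum_{i\in I}c_i(W)\ge(k+\eta n-|J|)\dim W\ge(k+d-1)\dim W.
\]
By Lemma~\ref{lem:generic}, the columns of $G_{I,k}(x)$ are independent over
$\F(x)$. Let $f_J$ be a nonzero minor that uses all the columns. It vanishes
on $Z$, because $G_{I,k}(\alpha)$ has a nonzero kernel there. Now apply
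Lemma~\ref{lem:count} with $D=d(k-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By a union bound, it is enough to treat one pair $(\V,U)$ with
$R_\V(U)\ge R+\eta$. Put $h(Y):=c(Y)-(k+\eta n)\dim Y$ for subspaces
$Y\subset U$. By \eqref{eq:threshold}, some proper subspace $Y$ has
$h(Y)\le h(U)$. Hence $h$ attains its minimum at a proper subspace $W$.

Consider the subspaces $\bar V_i:=(V_i+W)/W$ of $U/W$, with associated counts
$\bar c_i$. For $Y\supset W$,
\[
 \bar c_i(Y/W)=\dim(Y+V_i)-\dim(W+V_i)=c_i(Y)-c_i(W).
\]
So the inequality $h(Y)\ge h(W)$ is the hypothesis of
Proposition~\ref{prop:low} for this quotient profile. A witness with row span
$U$ projects to a nonzero solution of the quotient profile. Take
$t:=\lceil\eta n/2\rceil\le\eta n-r+1$. Then Proposition~\ref{prop:low} and
\eqref{eq:pt} show that a witness exists with probability at most $\eps$.
\end{proof}

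\begin{remark}\label{rem:fixed}
If $d\le\eta n/2$, we may also take $t=\lceil\eta n-d\rceil$ in
Proposition~\ref{prop:low}. The failure probability is then at most
$\bigl(2ed(k-1)/(\eta(q-n))\bigr)^{\eta n-d}$. This is the fixed-profile bound
of \cite[Theorem 3.1]{GGSW} without its leading factor $d$.
\end{remark}

\section{Non-containment to Containment by Duality}
\label{sec:high}

Below the threshold we used independence of the columns of the constraint
matrix. Above it we use independence of the rows.

\begin{proposition}[Fixed-Profile Containment]\label{prop:high}
Let $U=\F^d$, suppose that $k/n>R_\V(U)+\eta$, and let
$1\le t\le\eta n-2d+2$ be an integer. Then $\mathsf{RS}(\alpha,k)$ contains
$(\V,U)$ with probability at least $1-p_t$.
\end{proposition}

\begin{proof}
Let $Z$ be the set of tuples $\alpha$ for which containment fails. Fix
$J\subset[n]$ with $|J|<t$, and put $I:=[n]\setminus J$ and $m:=k-d-|J|$. Then
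\begin{equation}\label{eq:m}
 m-d+1\ge k-\eta n>nR_\V(U)\ge0,
\end{equation}
and in particular $m\ge1$.

\emph{The rows of $G_{I,m}(x)$ are independent over $\F(x)$.} A dependence
would give vectors $y_i\in V_i^\perp$ over $\F(x)$, not all zero, with
$\sum_{i\in I}x_i^jy_i=0$ for $0\le j<m$. Expanding in powers of $1/X$, we see
that
\[
 Q(X):=\sum_{i\in I}y_i\prod_{u\in I\setminus\{i\}}(X-x_u)
 =\prod_{u\in I}(X-x_u)\cdot\sum_{j\ge0}X^{-j-1}\sum_{i\in I}x_i^jy_i
\]
has degree less than $|I|-m$. Each $Q(x_i)$ is a nonzero scalar times $y_i$, so
$Q\ne0$ and $Q(x_i)\in V_i^\perp$. Apply Lemma~\ref{lem:generic} to the spaces
$V_i^\perp$ with $\ell=|I|-m$. It gives a nonzero $Y\subset\F^d$ with
\[
 \sum_{i\in I}\bigl(\dim Y-\dim(Y\cap V_i^\perp)\bigr)\le(|I|-m+d-2)\dim Y.
\]
Put $W:=Y^\perp\subsetneq U$. For every $i\in[n]$ we have
$\dim(Y\cap V_i^\perp)=d-\dim(W+V_i)=c_i(U)-c_i(W)$. Therefore
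\[
 c(U)-c(W)\ge\sum_{i\in I}\dim(Y\cap V_i^\perp)\ge(m-d+2)(\dim U-\dim W).
\]
So $nR_\V(U)\ge m-d+2$, contradicting \eqref{eq:m}. We may thus choose a
nonzero minor $f_J$ of $G_{I,m}(x)$ that uses all the rows.

\emph{The minor $f_J$ vanishes on $Z$.} Suppose that $f_J(\alpha)\ne0$, so
that $G_{I,m}(\alpha)$ is surjective. Let
$P_0:=(X^m,X^{m+1},\dots,X^{m+d-1})$. There is then $P_1\in\F[X]^d$ of degree
less than $m$ with $A_iP_1(\alpha_i)=-A_iP_0(\alpha_i)$ for all $i\in I$. The
vector
\[
 P:=(P_0+P_1)\prod_{j\in J}(X-\alpha_j)
\]
satisfies $P(\alpha_i)\in V_i$ for all $i\in[n]$. Its entries have the distinct
degrees $k-d,\dots,k-1$. Since $k\le n$, they evaluate to $d$ linearly
independent codewords. Hence the rows $P(\alpha_i)$ span $\F^d=U$, and
$\alpha\notin Z$.

The proposition now follows from Lemma~\ref{lem:count} with $D=d(k-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
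Choose a pair in $\cF$ with threshold $R_\cF$. Since $\eta n\ge4r$, we have
$t:=\lceil\eta n/2\rceil\le\eta n-2r+1$. Apply Proposition~\ref{prop:high}
and \eqref{eq:pt}.
\end{proof}

\section{Local Equivalence for Subspace Design Codes}

The proof of Theorem~\ref{thm:main} is complete, and this section is
independent of it. We reprove the second equivalence theorem of \cite{GGSW}
without local chains or the notion of goodness.

Here $q$, $k$, and $n$ are unrestricted. Let $\gamma\ge0$, and let
$C_1\subset\dots\subset C_k\subset(\F^s)^n$ be $\F$-subspaces with
$\dim C_j=j$. This chain is a \emph{$(\gamma,r)$-optimal nested subspace design
code} if, for each $j$ and each subspace $A\subset C_j$ of dimension at most
$r$,
\begin{equation}\label{eq:design}
 s\sum_{i=1}^n\dim\{a\in A:a_i=0\}\le(j+\gamma sn)\dim A.
\end{equation}
A witness is now a matrix with $sn$ rows, in which all $s$ rows of block $i$
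must lie in $V_i$.

\begin{theorem}[Local Equivalence for SDC {\cite[Theorem 1.5]{GGSW}}]
Let $\cF$ be a family of $r$-local pairs, and let $C_1\subset\dots\subset C_k$
be as above. Put $R:=k/(sn)$ and $\eta:=r\gamma+2r/(sn)$.
\begin{enumerate}
\item If $R<R_\cF-\gamma$, then $C_k$ does not contain $\cF$.
\item If $R>R_\cF+\eta$, then $C_k$ contains $\cF$.
\end{enumerate}
\end{theorem}

Part (1) and the argument for \eqref{eq:step} below go back to
\cite{BCDZ,GGSW0}, and the final covering step is as in \cite{GGSW}. The
simplification is to use the row spans of the solution spaces themselves as
the chain of subspaces.

\begin{proof}
It suffices to treat one pair with $U=\F^d$. For a subspace $H\subset U$, let
$S_j(H)$ be the space of matrices with columns in $C_j$ whose rows in block $i$
lie in $V_i\cap H$. Put $S_0(H):=\{0\}$.

Let $M\in S_j(U)$ have row span $Y$, and let $W\subset U$ be any subspace. The
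space $A:=MW^\perp\subset C_j$ has dimension $\dim(W+Y)-\dim W$. Its subspace
$M(W+V_i)^\perp$ vanishes on block $i$ and has dimension $c_i(W+Y)-c_i(W)$.
So \eqref{eq:design} gives
\begin{equation}\label{eq:step}
 s\bigl(c(W+Y)-c(W)\bigr)\le(j+\gamma sn)\bigl(\dim(W+Y)-\dim W\bigr).
\end{equation}
Taking $j=k$ and $Y=U$ shows that containment forces $R_\V(U)\le R+\gamma$.
This proves (1).

For (2), suppose that $R>R_\V(U)+\eta$, and fix a hyperplane $H\subset U$. Let
$W_j\subset H$ be the span of all rows of all matrices in $S_j(H)$, and let
$w_j:=\dim W_j$. Reducing columns modulo $C_{j-1}$ (with $C_0=\{0\}$) embeds
$S_j(H)/S_{j-1}(H)$ in $(C_j/C_{j-1})\otimes W_j$. Hence
$\dim S_k(H)\le\sum_{j=1}^kw_j$. We can pass from $W_{j-1}$ to $W_j$ by adding
row spans of matrices in $S_j(H)$ one at a time. Summing \eqref{eq:step} over
all these steps gives
\[
 s\,c(W_k)\le\sum_{j=1}^k(j+\gamma sn)(w_j-w_{j-1})
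 =(k+1+\gamma sn)w_k-\sum_{j=1}^kw_j.
\]
It follows that $\dim S_k(H)\le kw_k-s\,c(W_k)+r+r\gamma sn$. On the other
hand, counting constraints and applying \eqref{eq:threshold} to
$W_k\subsetneq U$ yields
\[
 \dim S_k(U)\ge kd-s\,c(U)>kw_k-s\,c(W_k)+\eta sn.
\]
As $\eta sn=r\gamma sn+2r$, we get $\dim S_k(H)<\dim S_k(U)-r$. There are
fewer than $q^r$ hyperplanes $H$, so the spaces $S_k(H)$ do not cover
$S_k(U)$. Any matrix outside their union has row span $U$.
\end{proof}

\end{document}
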